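\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}}
\allowdisplaybreaks

\begin{document}
\title[Onsager's conjecture for the Euler-$\alpha$ equations]{Onsager's conjecture for the Euler-$\alpha$ equations: the sharp integrability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler-$\alpha$ equations have a momentum formulation in which one nonlinear term is not of divergence form. Beekie and Novack conjectured that $L_t^3B^1_{3,\infty}$ is the threshold for conservation of their energy. We prove this conjecture in every dimension $d\geq2$, in a sharper form. Every weak solution with $\nabla u\in L^3_{t,x}$ conserves energy. In contrast, every smooth positive function of time is the energy of a weak solution that belongs to $C_tW^{1,p}$ for all $p<3$ and to $C_tB^1_{s,\infty}$ for all $s<\infty$. Thus the conjectured threshold space is itself flexible. The construction also applies to fluids of second grade, and shows that their weak solutions satisfying the energy inequality are not unique. Our starting point is an observation of Yamazaki for the surface quasi-geostrophic equations: on a shear flow, the non-divergence term is a gradient. As this holds for every profile, we can use shear layers of a fixed height whose width records the size of the Reynolds stress.
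\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Onsager predicted that there is a precise regularity below which an ideal fluid can fail to conserve its energy. It is natural to ask for this threshold throughout the family of equations
\begin{equation}\label{family}
\partial_tv+(u\cdot\nabla)v-(\nabla v)^T\cdot u+\nabla\mathfrak p=0,\qquad \nabla\cdot u=0,
\end{equation}
where the velocity $u$ is a Fourier multiplier of the momentum $v$. The choice $u=v$ gives the Euler equations. The choice $u=(-\Delta)^{1/2}v$ in two dimensions gives the momentum formulation of the surface quasi-geostrophic (SQG) equations. Outside of the Euler case, the term $(\nabla v)^T\cdot u$ is in general not a gradient, and convex integration has to take it into account.

We consider the member of this family introduced by Holm, Marsden, and Ratiu \cite{HMR98} as a model of the averaged motion of a fluid, together with its viscous counterpart. For $d\geq2$, $\alpha>0$, and $\nu\geq0$, it reads
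\begin{subequations}\label{main}
\begin{align}
&\partial_tv+(u\cdot\nabla)v-(\nabla v)^T\cdot u+\nabla\mathfrak p=\nu\Delta u,\\
&v=u-\alpha^2\Delta u,\qquad\nabla\cdot u=0,
\end{align}
\end{subequations}
on $[0,T]\times\T^d$. These are the Euler-$\alpha$ equations if $\nu=0$, and the equations of a fluid of second grade if $\nu>0$ (see \cite{DF74}). With
\begin{equation}\label{energy}
\kappa\triangleq\alpha^{-2},\qquad\mu\triangleq\nu\alpha^{-2},\qquad\mathcal E(u)\triangleq\lVert\nabla u\rVert_{L^2_x}^2+\kappa\lVert u\rVert_{L^2_x}^2,
\end{equation}
smooth solutions satisfy
\begin{equation}\label{balance}
\mathcal E(u(t))+2\mu\int_{t'}^t\lVert\nabla u\rVert_{L^2_x}^2\,ds=\mathcal E(u(t'))\qquad\forall\ 0\leq t'<t\leq T.
\end{equation}
In this manuscript we determine how much regularity, and how much integrability of $\nabla u$, a weak solution needs for \eqref{balance} to hold.

\subsection{Review of past works}
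For the Euler equations, conservation of energy above the exponent $\frac13$ is due to Constantin, E, and Titi \cite{CET94}. De Lellis and Sz\'ekelyhidi Jr.\ \cite{DS13} constructed continuous dissipative solutions. After a series of improvements, including \cite{I17,BDIS15}, Isett \cite{I18} reached every exponent below $\frac13$. Prescribed energy in this range was obtained in \cite{BDSV19}, and the planar case was settled by Giri and Radu \cite{GR24}. Recent Onsager-type theorems include those of Giardi and Sz\'ekelyhidi Jr.\ \cite{GS26} for ideal magnetohydrodynamics and of Mao and Qu \cite{MQ26} for the compressible Euler equations.

For the SQG equations, Buckmaster, Shkoller, and Vicol \cite{BSV19} proved non-uniqueness by working with \eqref{family}. The Onsager exponent for the Hamiltonian was reached in \cite{DGR24,LI24}, and Bru\`e, Jin, and Nguyen \cite{BJN26} proved flexibility with an active scalar in $L^{\frac43+}$. Yamazaki \cite{Y23} extended the scheme of \cite{BSV19} to linear multiplicative noise. His treatment of the non-divergence term is the origin of the present work (see Remark \ref{rem shear}).

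For \eqref{main}, we refer to \cite{MRS00,OS01} for the well-posedness theory and to Boutros and Titi \cite{BT23} for energy conservation criteria for several $\alpha$-models. The work closest to ours is that of Beekie and Novack \cite{BN23}. Using the intermittent convex integration initiated by Buckmaster and Vicol \cite{BV19}, they showed for $d\in\{2,3\}$ and some $\beta>1$ that weak solutions of the Euler-$\alpha$ equations in $C_tH^\beta_x$ are not unique and need not conserve energy. By Sobolev embedding, these solutions lie in $C_tW^{1,p}_x$ for some $p>2$. They also formulated the Onsager conjecture for the Euler-$\alpha$ equations: weak solutions in $L^3_tB^s_{3,\infty}$ conserve energy if $s>1$, and may fail to do so if $s<1$. To the best of our knowledge, the flexible half of this conjecture has remained open, as has the critical exponent in the scale $W^{1,p}$.

The following two remarks describe the tool that we borrow and the obstacles that remain.

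\begin{remark}\label{rem shear}
Let $u=\xi f(n\cdot x)$ and $v=\xi g(n\cdot x)$ with $\xi\cdot n=0$. Then $(u\cdot\nabla)v=0$. The term
\[
(\nabla v)^T\cdot u=\lvert\xi\rvert^2(fg')(n\cdot x)\,n
\]
does not vanish, but it is a gradient and can be placed in the pressure. This is used in \cite[Proposition 5.1]{Y23} to start the iteration, and it is pointed out there that the profile is arbitrary. For \eqref{main}, it is the classical fact that the normal stresses of a parallel shear flow are balanced by the pressure. We use it at every step of the iteration. Two features matter: the profile may be concentrated at will, and a shear flow that is deformed by a linear map is again a shear flow. The corresponding cancellation in our proof is \eqref{shear}.
\end{remark}

\begin{remark}\label{rem difficulty}
The stress of \eqref{main} contains the material derivative of $\nabla u$ and a quadratic form in $\nabla u$ (see \eqref{L}). Hence a perturbation $w$ of an approximate solution $u_q$ creates linear errors of size $\lvert\nabla u_q\rvert\lvert\nabla w\rvert$, no matter how large its frequency is. In contrast to the Euler equations, smallness has to come from concentration.

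The usual intermittent ansatz multiplies the square root of the Reynolds stress by a profile of fixed concentration. Estimating the result through the $L^1$-norm of the stress then forgets that the stress is already concentrated by the previous steps. A sharp exponent leaves no room for this loss. Nor can we afford to remove the stress one direction at a time, raising the amplitude for each direction.
\end{remark}

\section{Statement of main results}
\subsection{Statements of Theorems \ref{Thm 1}-\ref{Thm 2}}
We fix $d\geq2$, $\alpha>0$, $\nu\geq0$, and $T>0$. Weak solutions are understood as in Definition \ref{def weak}. We set
\[
\mathcal X\triangleq\bigcap_{1\leq p<3}C([0,T];W^{1,p}(\T^d))\ \cap\bigcap_{1\leq s<\infty}C([0,T];B^1_{s,\infty}(\T^d)).
\]
In particular, elements of $\mathcal X$ belong to $C_tH^1_x$ and to $C_tC^\beta_x$ for every $\beta<1$.

\begin{theorem}\label{Thm 1}
Let $\bar u\in C^\infty([0,T]\times\T^d)$ be divergence-free and mean-zero, and let $r\in[1,\infty)$ and $\epsilon>0$.
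\begin{enumerate}
\item There is $M=M(\bar u)\geq0$, which is zero if $\bar u$ solves \eqref{main}, with the following property. For every $e\in C^\infty([0,T])$ such that $e>\mathcal E(\bar u)+M$ on $[0,T]$, there is a weak solution $u\in\mathcal X$ of \eqref{main} such that
\begin{equation}\label{close}
\lVert u-\bar u\rVert_{C_tB^1_{r,\infty}}\leq\epsilon
\end{equation}
and $\mathcal E(u(t))=e(t)$ for all $t\in[0,T]$.
\item If two such functions $e$ agree on $[0,\frac T2]$, then the two solutions can be chosen to agree on $[0,\frac T4]$.
\item If $\bar u$ solves \eqref{main} for $t\notin[\frac T3,\frac{2T}3]$, then there is a weak solution $u\in\mathcal X$ that satisfies \eqref{close} and equals $\bar u$ for $t\notin[\frac T4,\frac{3T}4]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm 2}
\begin{enumerate}
\item Every weak solution of \eqref{main} in $L^3(0,T;W^{1,3}(\T^d))$ satisfies \eqref{balance}.
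\item There are two distinct weak solutions in $\mathcal X$ with the same initial data, both of which satisfy \eqref{balance} with ``$<$'' in place of ``$=$''.
\item There is a non-zero weak solution in $\mathcal X$ that is compactly supported in $(0,T)$.
\end{enumerate}
Consequently, \eqref{balance} holds for all weak solutions in $L^3_tW^{1,p}_x$ if and only if $p\geq3$. It holds for all weak solutions in $L^3_tB^s_{3,\infty}$ if and only if $s>1$.
\end{theorem}

For $\nu=0$, Theorem \ref{Thm 2} proves the conjecture of \cite{BN23} and also decides the endpoint $s=1$. For $\nu>0$, part (2) is a non-uniqueness result in the Leray--Hopf class of an unforced fluid of second grade. Part (1) is a short commutator argument, and the substance of this work is Theorem \ref{Thm 1}. We do not claim that our solutions belong to $H^\beta_x$ for any $\beta>1$, so in that scale we do not improve on \cite{BN23}.

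\begin{remark}
Let $\nu=0$ and let $U$ be the solution in Theorem \ref{Thm 2} (3), extended by zero. For a real Brownian motion $B$, put $\Upsilon(t)\triangleq\exp(B(t)-\frac t2)$. By It\^o's product rule, $u(t)\triangleq\Upsilon(t)U(\int_0^t\Upsilon\,ds)$ is an adapted weak solution of \eqref{main} forced by $v\,dB$, starting from zero. It is non-zero with positive probability, because $\int_0^\infty\Upsilon\,ds>T$ with positive probability. Thus uniqueness in law fails, in the same regularity class, for the noise considered in \cite{Y23}.
\end{remark}

\subsection{New ideas and novelties to overcome the difficulties}
Suppose that $\lvert\nabla u_q\rvert\leq a$ and that the Reynolds stress is dominated by a function $\rho\lesssim a^2$ with integral $\delta$. We add shear layers whose gradient has the \emph{same height} $b\gg a$ everywhere, and which occupy the \emph{variable volume fraction} $\rho/b^2$. By Remark \ref{rem shear}, changing the profile from point to point costs nothing at leading order. The linear errors have size $ab$ on a set of measure $\delta/b^2$, so the new stress has $L^1$-norm of order $\delta a/b$. Hence $\delta_q$ decays essentially like $a_q^{-1}$, and
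\[
\lVert\nabla(u_{q+1}-u_q)\rVert_{L^p_x}^p\lesssim a_{q+1}^{p-2}\delta_q
\]
is essentially $a_{q+1}^{p-3}$. This is the source of the exponent $3$.

All directions are added at once. Where two layers cross, the error has size $b^2$ and changes at the fast rate $b$. However, the crossings have measure at most of order $a^2\delta/b^4$. This is exactly enough to propagate a bound on one material derivative of the stress, and no higher derivative is needed.

Finally, the frequency plays no role in the count above, so we can use different frequencies in different parts of the fluid. Each frequency then occupies a small volume. This makes the perturbation small in $B^1_{s,\infty}$ although it is large in $W^{1,3}$.

\begin{remark}
Several other ingredients come from earlier works. Transported phases, and a stress that is frozen along the flow on short time intervals, are from \cite{I17,BDIS15}. Prescribing the energy goes back to \cite{DS13}. The smallness of the intersections of concentrated layers was used by Cheskidov and Luo \cite{CL22}. Growing amplitudes on shrinking sets are the principle behind the staircase laminates of \cite{F03,AFS08}, with which Faraco, Lindberg, and Sz\'ekelyhidi Jr.\ \cite{FLS24} reached the threshold $L^3$ for magnetic helicity. Building blocks whose size depends on the stress also appear in \cite{BCK24}.
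\end{remark}

Section \ref{Sec 3} contains notation and the definition of a weak solution. In Section \ref{Sec 4} we deduce Theorem \ref{Thm 2} from Theorem \ref{Thm 1}, which is proven in Section \ref{Sec 5}. Three elementary lemmas and the passage to the limit are in the Appendix.

\section{Preliminaries}\label{Sec 3}
We equip $\T^d\triangleq(\mathbb R/2\pi\mathbb Z)^d$ with the Lebesgue measure of total mass one. We write $(\nabla u)_{ij}\triangleq\partial_ju_i$ and $(\divergence S)_i\triangleq\sum_j\partial_jS_{ij}$. For a matrix $S$, we denote its Frobenius norm by $\lvert S\rvert$ and its trace-free part by $\mathring S$. For $n\neq0$, we put $\hat n\triangleq n/\lvert n\rvert$. We use the norm
\[
\lVert f\rVert_{B^1_{s,\infty}}\triangleq\lVert f\rVert_{L^s}+\sup_{y\neq0}\lvert y\rvert^{-1}\lVert f(\cdot+y)-2f+f(\cdot-y)\rVert_{L^s},
\]
which is non-decreasing in $s$. We define
\[
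A=A(u)\triangleq\nabla u+(\nabla u)^T,\qquad Q(G)\triangleq GG^T-G^TG,
\]
and let $Q(\cdot,\cdot)$ be the symmetric bilinear map with $Q(G,G)=Q(G)$. It takes values in the symmetric matrices. For smooth divergence-free $u$, the product rule gives
\begin{align*}
&\divergence\big(\partial_tA+(u\cdot\nabla)A-Q(\nabla u)\big)\\
&\qquad=(\partial_t+u\cdot\nabla)\Delta u+(\nabla u)^T\cdot\Delta u+\tfrac12\nabla\big(\tr((\nabla u)^2)+\lvert\nabla u\rvert^2\big).
\end{align*}
Moreover, $\divergence A=\Delta u$, and both $(\nabla u)^T\cdot u$ and $(\nabla u)^T\cdot v+(\nabla v)^T\cdot u$ are gradients. Therefore, after redefining the pressure, \eqref{main} is equivalent to $\mathcal L(u)+\nabla\mathfrak p=0$, where
\begin{equation}\label{L}
\mathcal L(u)\triangleq\kappa\big(\partial_tu+\divergence(u\otimes u)\big)-\divergence\big(\partial_tA+(u\cdot\nabla)A+\mu A-Q(\nabla u)\big).
\end{equation}

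\begin{define}\label{def weak}
A weak solution of \eqref{main} is a weakly continuous map $u:[0,T]\to H^1(\T^d)$ with $\nabla\cdot u=0$ such that, for all divergence-free $\varphi\in C^\infty(\T^d)$ and all $t\in[0,T]$,
\begin{align}
&\Big[\int_{\T^d}\kappa u\cdot\varphi+A:\nabla\varphi\,dx\Big]_0^t\label{weak}\\
&\qquad=\int_0^t\int_{\T^d}\big(\kappa u\otimes u+Q(\nabla u)-\mu A\big):\nabla\varphi+A:(u\cdot\nabla)\nabla\varphi\,dx\,ds.\nonumber
\end{align}
\end{define}

\section{Proof of Theorem \ref{Thm 2}}\label{Sec 4}
\begin{proof}[Proof of Theorem \ref{Thm 2} assuming Theorem \ref{Thm 1}]
(1) Let $f_l\triangleq f\ast\varrho_l$ be a standard mollification in space. By \eqref{weak}, $u_l$ is Lipschitz in time with values in smooth functions. We pair the mollified equation with $u_l$. As $\int A_l:\nabla u_l\,dx=\lVert\nabla u_l\rVert_{L^2}^2$ and $\int(u\cdot\nabla)A_l:A_l\,dx=0$, we obtain
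\begin{equation}\label{mollified}
\frac12\frac d{dt}\mathcal E(u_l)+\mu\lVert\nabla u_l\rVert_{L^2_x}^2=\int_{\T^d}\big(\kappa u\otimes u+Q(\nabla u)\big)_l:\nabla u_l-\frac12\mathcal C_l:A_l\,dx,
\end{equation}
where
\[
\mathcal C_l\triangleq((u\cdot\nabla)A)_l-(u\cdot\nabla)A_l=\int\nabla\varrho_l(y)\cdot\big(u(x-y)-u(x)\big)A(x-y)\,dy.
\]
We argue as in DiPerna and Lions \cite{DL89}. The last formula bounds $\mathcal C_l$ in $L^{3/2}_{t,x}$ by $C\lVert\nabla u\rVert_{L^3_{t,x}}\lVert A\rVert_{L^3_{t,x}}$. If $A$ is replaced by a smooth function, then the commutator tends to zero in $L^{3/2}_{t,x}$. By density, $\mathcal C_l\to0$ in $L^{3/2}_{t,x}$.

The other term on the right side of \eqref{mollified} converges in $L^1_t$ to $\int(\kappa u\otimes u+Q(\nabla u)):\nabla u\,dx$. This vanishes, because $\nabla\cdot u=0$ and
\[
Q(G):G=\tr(GG^TG^T)-\tr(G^TGG^T)=0.
\]
Integrating \eqref{mollified} in time and letting $l\to0$ gives \eqref{balance}.

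(2) Let $\bar u=0$, so that $M=0$. Put $e_1(t)\triangleq\exp(-(2\mu+1)t)$ and $e_2\triangleq e_1\exp(-f)$, where $f$ is smooth, non-decreasing, zero on $[0,\frac T2]$, and positive on $(\frac T2,T]$. Theorem \ref{Thm 1} (1)-(2) gives two solutions with the same initial data and the energies $e_1\neq e_2$. Both $e=e_1$ and $e=e_2$ satisfy $e'<-2\mu e$. Since $\lVert\nabla u\rVert_{L^2_x}^2\leq e$, the strict inequality follows.

(3) Apply Theorem \ref{Thm 1} (3) to a non-zero $\bar u$ supported in $(\frac T3,\frac{2T}3)\times\T^d$, with $\epsilon<\lVert\bar u\rVert_{C_tB^1_{r,\infty}}$.

The last two assertions follow from (1), (2), and the embedding $B^s_{3,\infty}\subset W^{1,3}$ for $s>1$.
\end{proof}

\section{Proof of Theorem \ref{Thm 1}}\label{Sec 5}
\subsection{Setups}
For $q\in\mathbb N_0$ we construct smooth solutions on $[0,T]\times\T^d$ of
\begin{equation}\label{Reynolds}
\mathcal L(u_q)+\nabla\mathfrak p_q=\divergence R_q,\qquad\nabla\cdot u_q=0,
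\end{equation}
where $R_q$ is a symmetric matrix. We define
\[
D_{t,q}\triangleq\partial_t+u_q\cdot\nabla,\qquad g_q(t)\triangleq e(t)-\mathcal E(u_q(t)).
\]
Given $\delta_0>0$ and large constants $C_*$ and $K$, we put
\begin{equation}\label{parameters}
a_q\triangleq K^{q+2}(q+2)!,\qquad K_q\triangleq\frac{a_{q+1}}{a_q}=K(q+3),\qquad\delta_{q+1}\triangleq\frac{C_*\delta_q}{K_q}.
\end{equation}
The first two definitions are also used for $q=-1$. Note that $K_{q-1}\geq K_q/2$. Let $\epsilon_0\in(0,1)$ be the constant from Lemma \ref{geometric}, and let $\Lambda\geq4$.

\begin{hypothesis}\label{Hyp}
\leavevmode
\begin{enumerate}[(a)]
\item $\lVert\nabla u_q\rVert_{C_{t,x}}\leq a_q$ and $\lVert D_{t,q}\nabla u_q\rVert_{C_{t,x}}\leq a_q^2$.
\item $\lVert R_q\rVert_{C_{t,x}}\leq a_q^2$, $\lVert R_q\rVert_{C_tL^1_x}\leq\frac{\epsilon_0}2\delta_q$, and $\lVert D_{t,q}R_q\rVert_{C_tL^1_x}\leq a_{q-1}\delta_q$.
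\item $2\delta_q\leq g_q\leq\Lambda\delta_q$, $\lvert g_q'\rvert\leq a_q\delta_q$, and $\lvert g_q''\rvert\leq a_q^2\delta_q$ on $[0,T]$.
\end{enumerate}
\end{hypothesis}

\begin{proposition}\label{Prop start}
With $\mathcal B$ from Lemma \ref{antidiv}, let
\[
u_0\triangleq\bar u,\qquad R_0\triangleq\mathcal B\mathcal L(\bar u),\qquad M\triangleq4\epsilon_0^{-1}\lVert R_0\rVert_{C_tL^1_x}.
\]
Then $(u_0,R_0)$ solves \eqref{Reynolds}, and $R_0$ vanishes at the times at which $\bar u$ solves \eqref{main}. Suppose that $e>\mathcal E(\bar u)+M$. If $\frac M2<\delta_0\leq\frac12\min g_0$ and $\Lambda\geq\max\{4,\delta_0^{-1}\max g_0\}$, then Hypothesis \ref{Hyp} holds at level $q=0$ for all sufficiently large $K$.
\end{proposition}

\begin{proof}
The field $\mathcal L(\bar u)$ is mean-zero, so the first claims follow from Lemma \ref{antidiv}. The $L^1$-bound on $R_0$ and the bounds on $g_0$ follow from the choice of $\delta_0$ and $\Lambda$. The other bounds hold for large $K$ because $a_{-1}=K$ and $a_0=2K^2$.
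\end{proof}

From now on, $C$ and the constants implicit in $\lesssim$ depend only on $d$ and $\Lambda$.

\begin{proposition}\label{Prop step}
There is $C_*=C_*(d,\Lambda)$ such that the following holds for all $K$ that are sufficiently large in terms of $d,\Lambda,\delta_0,\mu$, and $T$. Let $(u_q,R_q)$ solve \eqref{Reynolds} and satisfy Hypothesis \ref{Hyp}, and let $r'\in[1,\infty)$ and $\epsilon'>0$. Then there is a solution $(u_{q+1},R_{q+1})$ of \eqref{Reynolds} that satisfies Hypothesis \ref{Hyp} at level $q+1$, such that $w_{q+1}\triangleq u_{q+1}-u_q$ obeys
\begin{equation}\label{increment}
\lVert\nabla w_{q+1}\rVert_{C_{t,x}}\leq a_{q+1},\qquad\lVert\nabla w_{q+1}\rVert_{C_tL^2_x}^2\lesssim\delta_q,\qquad\lVert w_{q+1}\rVert_{C_tB^1_{r',\infty}}\leq\epsilon'.
\end{equation}
\end{proposition}

The deduction of Theorem \ref{Thm 1} from these two propositions is given in Section \ref{Sec limit}.

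\subsection{Proof of Proposition \ref{Prop step}}
We abbreviate
\[
u\triangleq u_q,\quad G\triangleq\nabla u_q,\quad R\triangleq R_q,\quad D\triangleq D_{t,q},\quad a\triangleq a_q,\quad\delta\triangleq\delta_q.
\]
The height of the layers is
\[
b\triangleq\iota a_{q+1},\qquad\text{so that}\qquad\frac ab=\frac1{\iota K_q}.
\]
Here $\iota\in(0,1)$ will be fixed in terms of $d$ and $\Lambda$, then $C_*$, and then $K$. We take $K$ so large that, for all $q$,
\begin{equation}\label{Klarge}
\max\{1,\mu,T^{-1}\}\leq a\leq b,\qquad3\delta_{q+1}\leq\delta\leq a^2,\qquad\frac{3a^2}{\epsilon_0b^2}\leq\frac12,\qquad K_q\geq\frac6{\epsilon_0}.
\end{equation}
The frequency $\lambda\in\mathbb N$ is chosen last. We write $o(1)$ for a quantity that tends to zero as $\lambda\to\infty$, uniformly in $(t,x)$, with everything else fixed.

A function $f$ is called \emph{transported} if $Df=0$. The flow of $u$ preserves volume, so transported functions keep their distribution, and $\frac d{dt}\int f\,dx=\int Df\,dx$ for every smooth $f$.

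\subsubsection{Phases, frozen stresses, and cells}
Let $\Gamma_0$ and $\Gamma_1$ be the sets from Lemma \ref{geometric}. Fix $c_0\in(0,1)$ such that $(\exp(c_0)-1)\lvert k\rvert\leq\epsilon_0$ for all $k\in\Gamma_0\cup\Gamma_1$. Put
\[
J\triangleq\lceil Ta/c_0\rceil,\qquad\tau=\tau_q\triangleq T/J\in\Big[\frac{c_0}{2a},\frac{c_0}a\Big],\qquad t_j\triangleq j\tau\quad(0\leq j\leq J).
\]
Fix $\chi\in C_c^\infty((-\frac34,\frac34))$ with $\sum_{j\in\mathbb Z}\chi^2(\cdot-j)=1$, and let
\[
\chi_j(t)\triangleq\chi(t/\tau-j),\qquad\mathcal T_j\triangleq\{t\in[0,T]:\lvert t-t_j\rvert\leq\tfrac34\tau\}.
\]
We index the layers by the set $\mathcal I$ of pairs $I=(j,k)$ with $0\leq j\leq J$ and $k\in\Gamma_{j\bmod2}$. A second index is written $I'=(j',k')$. We call $I$ \emph{active} at time $t$ if $t\in\mathcal T_j$. At most $\lvert\Gamma_0\rvert+\lvert\Gamma_1\rvert$ indices are active at any time.

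Let $\Theta_I$ be transported with $\Theta_I(t_j,x)=k\cdot x$. It is well defined on $[0,T]\times\T^d$ modulo $2\pi$. Its gradient $n_I\triangleq\nabla\Theta_I$ solves $Dn_I=-G^Tn_I$. Gronwall's inequality and Hypothesis \ref{Hyp} (a) give
\begin{equation}\label{n}
\lvert n_I-k\rvert\leq\epsilon_0,\qquad\lvert Dn_I\rvert\lesssim a,\qquad\lvert D^2n_I\rvert\lesssim a^2\qquad\text{on }\mathcal T_j\times\T^d.
\end{equation}
Distinct indices that are active at the same time have $\lvert j-j'\rvert\leq1$ and hence $k\neq k'$. By Lemma \ref{geometric} (1), $n_I$ and $n_{I'}$ are then linearly independent.

Let $R^j$ and $\rho_j$ be transported, with
\[
R^j(t_j)=R(t_j),\qquad\rho_j(t_j)=\epsilon_0^{-1}\big(\lvert R(t_j)\rvert^2+(\epsilon_0\delta/4)^2\big)^{\frac12}+\beta_j.
\]
The constant $\beta_j$ is chosen so that $\int\rho_j\,dx=\delta$. By Hypothesis \ref{Hyp} (b), $\beta_j\in[\frac\delta4,\delta]$. Thus
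\begin{equation}\label{rho}
\lvert R^j\rvert\leq\epsilon_0\rho_j,\qquad\frac\delta4\leq\rho_j\leq\frac{3a^2}{\epsilon_0},\qquad\int_{\T^d}\rho_j\,dx=\delta.
\end{equation}
The volume fraction of the layers is the transported function
\begin{equation}\label{phi}
\phi_j\triangleq\frac{\rho_j}{b^2}\in\Big[\frac\delta{4b^2},\frac12\Big].
\end{equation}

Next, let $N\in\mathbb N$, to be fixed in Section \ref{Sec w}. Choose $\psi_1^0,\dots,\psi_N^0\in C^\infty(\T^d;[0,1])$ with disjoint supports, each of measure at most $\frac1N$, such that $\sum_m(\psi_m^0)^2=1$ outside a set of measure $\delta/(K_qa^2)$. For example, take cutoffs of $N$ parallel slabs. Let $\psi_m$ be transported with $\psi_m(0)=\psi_m^0$, and put $\Psi\triangleq\sum_m\psi_m^2\in[0,1]$. Then
\begin{equation}\label{Psi}
D\Psi=0,\qquad\int_{\T^d}(1-\Psi)\,dx\leq\frac\delta{K_qa^2}.
\end{equation}
To the $m$-th cell we assign the integer $\sigma_m\triangleq2^m\lceil4b^2/\delta\rceil$. It satisfies $\sigma_m\phi_j\geq1$.

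\subsubsection{Two-scale calculus}
A \emph{profile} is a smooth function $F(t,x,\theta)$ on $[0,T]\times\T^d\times\T^{\mathcal I}$ that does not depend on $\lambda$. We write $\partial_I\triangleq\partial_{\theta_I}$, denote the mean in $\theta$ by $\langle F\rangle$, and let $D$ act on the variables $(t,x)$ of a profile. If $F$ depends on $\theta$ only through $\theta_I$ and $\langle F\rangle=0$, then $\partial_I^{-1}F$ is its mean-zero antiderivative. We put
\[
F^\lambda(t,x)\triangleq F\big(t,x,(\lambda\Theta_I(t,x))_{I\in\mathcal I}\big).
\]
Let $\mathcal O_i$ be the class of finite sums $\sum_{l\geq i}\lambda^{-l}F_l^\lambda$. Elements of $\mathcal O_i$ are uniformly $O(\lambda^{-i})$, and $\mathcal O_i\mathcal O_{i'}\subset\mathcal O_{i+i'}$. Since $D\Theta_I=0$, the chain rule gives
\begin{equation}\label{chain}
\nabla F^\lambda=\lambda\sum_I(\partial_IF\otimes n_I)^\lambda+(\nabla_xF)^\lambda,\qquad DF^\lambda=(DF)^\lambda.
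\end{equation}
Thus $\partial_t$ and $\nabla$ map $\mathcal O_i$ into $\mathcal O_{i-1}$, while $D$ preserves $\mathcal O_i$.

\begin{lemma}\label{averaging}
Suppose that $F$ depends on $\theta$ only through $\theta_I$ and $\theta_{I'}$, where $I=I'$ is allowed. Then $\int F^\lambda dx\to\int\langle F\rangle\,dx$ as $\lambda\to\infty$, uniformly for $t\in\mathcal T_j\cap\mathcal T_{j'}$.
\end{lemma}

\begin{proof}
The Fourier series of $F$ in $\theta$ converges uniformly, so it suffices to treat one non-zero mode. Its phase is $\lambda(l\Theta_I+l'\Theta_{I'})$ with $(l,l')\neq0$, where $l'=0$ if $I=I'$. The gradient $ln_I+l'n_{I'}$ does not vanish on the compact set $(\mathcal T_j\cap\mathcal T_{j'})\times\T^d$. One integration by parts shows that the integral is $O(\lambda^{-1})$.
\end{proof}

\subsubsection{The perturbation}
On $\mathcal T_j$ we put $\mathbf n_j\triangleq(n_{(j,k)})_k$. With the notation of Lemma \ref{geometric}, let $\xi_I\triangleq\xi_k(n_I)$ and $P_I\triangleq P_k(n_I)$. Define
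\[
X(t)\triangleq\sum_j\chi_j^2\int_{\T^d}\Psi\rho_j\,dx,\qquad Y(t)\triangleq\sum_{(j,k)\in\mathcal I}\chi_j^2\int_{\T^d}\Psi\,\ell_k(\mathbf n_j)[R^j]\,dx.
\]
By \eqref{Klarge}, \eqref{rho}, and \eqref{Psi}, we have $\frac\delta2\leq X\leq\delta$. By \eqref{geo} and \eqref{rho}, $\lvert Y\rvert\leq\frac X4$. Differentiating under the integrals along the flow and using \eqref{n}, we find $\lvert X^{(i)}\rvert+\lvert Y^{(i)}\rvert\lesssim a^i\delta$ for $i\leq2$. Hence, by Hypothesis \ref{Hyp} (c) and \eqref{Klarge}, the function
\begin{equation}\label{omega}
\omega\triangleq\frac{g_q-3\delta_{q+1}+Y}X\qquad\text{satisfies}\qquad\omega\geq\frac34,\qquad\lvert\omega^{(i)}\rvert\lesssim a^i\quad(i\leq2).
\end{equation}
On $\mathcal T_j$ we define
\[
\gamma_I\triangleq\big(\omega\,c_k(\mathbf n_j)-\ell_k(\mathbf n_j)[R^j/\rho_j]\big)^{\frac12}.
\]
The radicand is at least $c_k/2$, and $R^j/\rho_j$ is transported. Therefore $\gamma_I$ is smooth, and $\lvert D^i\gamma_I\rvert\lesssim a^i$ for $i\leq2$.

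With $\Pi_\sigma$ from Lemma \ref{profile}, we define the vector-valued profiles
\[
W_{I,m}\triangleq b\,\chi_j\gamma_I\psi_m\,\Pi_{\sigma_m}(\theta_I,\phi_j)\frac{\xi_I}{\lvert n_I\rvert},\qquad W_I\triangleq\sum_mW_{I,m},
\]
extended by zero for $t\notin\mathcal T_j$. They are mean-zero in $\theta_I$ and orthogonal to $n_I$. We also put
\begin{equation}\label{H}
H_I\triangleq\partial_IW_I\otimes n_I=h_I\,\xi_I\otimes\hat n_I,\qquad h_I\triangleq b\,\chi_j\gamma_I\sum_m\psi_m\,\partial_\theta\Pi_{\sigma_m}(\theta_I,\phi_j),
\end{equation}
as well as $\mathsf H\triangleq\sum_IH_I$ and $\mathsf S\triangleq\mathsf H+\mathsf H^T$. The cells are disjoint, so Lemma \ref{profile} and \eqref{phi} give $\langle h_I^2\rangle=\chi_j^2\Psi\rho_j\gamma_I^2$. Then \eqref{geo} and \eqref{omega} imply
\begin{equation}\label{means}
\sum_I\langle h_I^2\rangle P_I=-\Psi\sum_j\chi_j^2\mathring R^j,\qquad\sum_I\int_{\T^d}\langle h_I^2\rangle\,dx=\omega X-Y=g_q-3\delta_{q+1}.
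\end{equation}

To obtain a divergence-free field, let $Z_{I,m}\triangleq\partial_I^{-3}W_{I,m}$ and
\[
z_m\triangleq\lambda^{-4}\sum_I\divergence\Big(\frac{Z_{I,m}\otimes n_I-n_I\otimes Z_{I,m}}{\lvert n_I\rvert^4}\Big)^\lambda,\qquad w^m\triangleq\Delta z_m.
\]
We set $z\triangleq\sum_mz_m$ and
\[
w=w_{q+1}\triangleq\sum_mw^m,\qquad u_{q+1}\triangleq u+w.
\]
Each $z_m$ is the divergence of an antisymmetric matrix and is therefore divergence-free. Thus $w$ is divergence-free and
\begin{equation}\label{z}
w=\divergence(\nabla z+(\nabla z)^T),\qquad z\in\mathcal O_3.
\end{equation}
Since $Z_{I,m}\cdot n_I=0$, \eqref{chain} yields
\begin{equation}\label{w}
w^m\in\lambda^{-1}\sum_IW_{I,m}^\lambda+\mathcal O_2,\qquad\nabla w\in\mathsf H^\lambda+\mathcal O_1.
\end{equation}
Consequently, $D_{t,q+1}=D+w\cdot\nabla$ preserves each $\mathcal O_i$, and for every profile $F$,
\begin{equation}\label{newD}
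D_{t,q+1}F^\lambda\in(DF+\mathcal VF)^\lambda+\mathcal O_1,\qquad\mathcal V\triangleq\sum_{I\neq I'}(W_I\cdot n_{I'})\,\partial_{I'}.
\end{equation}
The terms with $I=I'$ are absent because $W_I\cdot n_I=0$.

We now record the bounds on which all later estimates rest. With $\zeta$ from Lemma \ref{profile}, let
\[
\eta_I\triangleq1_{\mathcal T_j}(t)\,\zeta\Big(\frac{\theta_I}{2\phi_j}\Big)\quad\text{for }\lvert\theta_I\rvert\leq\pi,\qquad\Sigma_1\triangleq\sum_I\eta_I,\qquad\Sigma_2\triangleq\sum_{I\neq I'}\eta_I\eta_{I'},
\]
extended periodically in $\theta$. Note that $\Sigma_2\lesssim\Sigma_1\lesssim1$. The functions $\psi_m$ and $\phi_j$ are transported, so $D$ falls only on $\chi_j$, $\gamma_I$, and $n_I$. By Lemma \ref{profile}, on $\supp\psi_m$ we have
\begin{equation}\label{Wbound}
\lvert D^i\partial_I^lW_I\rvert\lesssim b\,a^i\sigma_m^{l-1}\eta_I\qquad(i\leq2,\ l\leq3),
\end{equation}
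while $W_I$ vanishes outside of the cells. The implicit constant does not depend on $N$ or on the functions $\psi_m$. Moreover, $\langle\eta_I\rangle\leq2\phi_j$, and $\langle\eta_I\eta_{I'}\rangle\leq4\phi_j\phi_{j'}$ for $I\neq I'$. On $\mathcal T_j$ the function $\eta_I$ is smooth, so Lemma \ref{averaging}, \eqref{rho}, and \eqref{phi} give
\begin{equation}\label{measure}
\lVert\Sigma_1^\lambda\rVert_{L^\infty_tL^1_x}\lesssim\frac\delta{b^2},\qquad\lVert\Sigma_2^\lambda\rVert_{L^\infty_tL^1_x}\lesssim\frac{a^2\delta}{b^4}
\end{equation}
for all sufficiently large $\lambda$.

\subsubsection{Bounds on $w_{q+1}$ and on the energy}\label{Sec w}
By \eqref{n} and \eqref{Wbound},
\[
\lvert\mathsf H\rvert\lesssim b\Sigma_1,\qquad\lvert D\mathsf H\rvert\lesssim ab\Sigma_1,\qquad\lvert\mathcal V\mathsf H\rvert\lesssim b^2\Sigma_2.
\]
In the last bound, the factor $\sigma_m^{-1}$ from $W_I$ cancels the factor $\sigma_m$ from $\partial_{I'}H_{I'}$, because both are evaluated in the same cell. With \eqref{w}, \eqref{newD}, and $a\leq b$, we obtain
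\begin{equation}\label{sup}
\lvert\nabla w\rvert+\lvert\nabla u_{q+1}\rvert\leq Cb+o(1),\qquad\lvert D_{t,q+1}\nabla u_{q+1}\rvert\leq Cb^2+o(1).
\end{equation}
For small $\iota$, this proves Hypothesis \ref{Hyp} (a) at level $q+1$ and the first bound in \eqref{increment}. The second bound in \eqref{increment} follows from $\lvert\mathsf H\rvert^2\lesssim b^2\Sigma_1$ and \eqref{measure}.

For the third bound, note that $w^m(t)$ is supported in $\supp\psi_m(t)$, which has measure at most $\frac1N$. By \eqref{chain}, \eqref{w}, and \eqref{Wbound}, for large $\lambda$ we have
\[
\lvert w^m\rvert\lesssim\frac b{\lambda\sigma_m},\qquad\lvert\nabla^2w^m\rvert\lesssim b\lambda\sigma_m.
\]
Since the $\sigma_m$ form a dyadic sequence, it follows that
\begin{align*}
\lVert w(\cdot+y)-2w+w(\cdot-y)\rVert_{L^{r'}_x}&\lesssim bN^{-\frac1{r'}}\sum_m\min\Big\{\frac1{\lambda\sigma_m},\lambda\sigma_m\lvert y\rvert^2\Big\}\\
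&\lesssim bN^{-\frac1{r'}}\lvert y\rvert.
\end{align*}
We fix $N$ so that the right side, including its constant, is at most $\frac{\epsilon'}2\lvert y\rvert$. As $w=o(1)$, this completes the proof of \eqref{increment}.

Next, by \eqref{w},
\[
\mathcal E(u_{q+1})-\mathcal E(u)=\int_{\T^d}\big(2G:\mathsf H+\lvert\mathsf H\rvert^2\big)^\lambda+f\,dx,\qquad f\in\mathcal O_1.
\]
Every term of the profile on the right involves at most two indices, and it vanishes unless both are active. Also, $\langle H_I\rangle=0$, $\lvert H_I\rvert^2=h_I^2$, and $\langle H_I:H_{I'}\rangle=0$ for $I\neq I'$. We apply Lemma \ref{averaging} to each term $F$, and also to $DF$ and $D^2F$, and we recall that $D$ preserves $\mathcal O_1$. Together with \eqref{means}, this shows that
\[
g_{q+1}\to3\delta_{q+1}\quad\text{in }C^2([0,T])\quad\text{as }\lambda\to\infty.
\]
Since $\Lambda\geq4$, Hypothesis \ref{Hyp} (c) holds at level $q+1$ for large $\lambda$.

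\subsubsection{Decomposition of the new stress}
Let $S_w\triangleq\nabla w+(\nabla w)^T$. By \eqref{L} and \eqref{z}, $\mathcal L(u_{q+1})-\mathcal L(u)$ is the divergence of the symmetric matrix
\begin{align*}
&\kappa\big(\partial_t(\nabla z+(\nabla z)^T)+u\otimes w+w\otimes u+w\otimes w\big)-(w\cdot\nabla)A(u)\\
&\qquad-D_{t,q+1}S_w-\mu S_w+2Q(G,\nabla w)+Q(\nabla w).
\end{align*}
The first line belongs to $\mathcal O_1$. Using \eqref{w} and \eqref{newD} in the second line, we can write this matrix as
\[
\Big(\mathsf R_L+\mathsf R_X+\sum_IQ(H_I)\Big)^\lambda+R_E,
\]
where $R_E\in\mathcal O_1$ is symmetric and
\begin{align}
\mathsf R_L&\triangleq-D\mathsf S-\mu\mathsf S+2Q(G,\mathsf H),\label{RL}\\
\mathsf R_X&\triangleq-\mathcal V\mathsf S+\sum_{I\neq I'}Q(H_I,H_{I'}).\label{RX}
\end{align}
By \eqref{H}, $Q(H_I)=h_I^2P_I$. Thus \eqref{means} shows that, up to a scalar multiple of $\Id$,
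\[
R+\sum_IQ(H_I)\quad\text{equals}\quad R_F+\sum_IO_I,
\]
where
\begin{equation}\label{RF}
R_F\triangleq R-\Psi\sum_j\chi_j^2R^j,\qquad O_I\triangleq(h_I^2-\langle h_I^2\rangle)(P_I+\Id).
\end{equation}
The multiple of $\Id$ goes into the pressure. Below we construct a symmetric matrix $R_O$ whose divergence equals $\sum_I\divergence O_I^\lambda$ up to a gradient. Then \eqref{Reynolds} holds at level $q+1$ with
\begin{equation}\label{Rnew}
R_{q+1}\triangleq R_O+R_F+\mathsf R_L^\lambda+\mathsf R_X^\lambda+R_E.
\end{equation}
The first four terms are the oscillation, freezing, linear, and crossing errors. The remainder satisfies $\lvert R_E\rvert+\lvert D_{t,q+1}R_E\rvert=o(1)$.

\subsubsection{Bounds on $R_O$, the oscillation error}
Here we use Remark \ref{rem shear}. The stress $h_I^2P_I$ of a shear flow is not divergence-free, since $P_In_I=-n_I$. After the pressure has been added, however,
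\begin{equation}\label{shear}
O_In_I=0,\qquad\text{and hence}\qquad\divergence O_I^\lambda=(\divergence_xO_I)^\lambda.
\end{equation}
So the term of order $\lambda$ disappears, whatever the profile $h_I$ is.

Let $f$ be a vector-valued profile that depends on $\theta$ only through $\theta_I$, has $\langle f\rangle=0$, and vanishes for $t\notin\mathcal T_j$. With $F\triangleq\partial_I^{-1}f$, define the symmetric matrix
\[
\mathsf T[f]\triangleq\frac{F\otimes n_I+n_I\otimes F}{\lvert n_I\rvert^2}-\frac{(F\cdot n_I)\,n_I\otimes n_I}{\lvert n_I\rvert^4}.
\]
Then $\mathsf T[f]n_I=F$, so \eqref{chain} gives
\[
f^\lambda=\lambda^{-1}\divergence\mathsf T[f]^\lambda-\lambda^{-1}(\divergence_x\mathsf T[f])^\lambda.
\]
The profile $\divergence_x\mathsf T[f]$ has the same three properties as $f$. Starting from $f=\divergence_xO_I$, applying this identity twice, and summing over $I$, we obtain
\[
\sum_I\divergence O_I^\lambda=\divergence S_O+f_O,
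\]
with $S_O\in\mathcal O_1$ symmetric and $f_O\in\mathcal O_2$. This identity forces $f_O$ to be mean-zero in $x$. We define $R_O\triangleq S_O+\mathcal Bf_O$. The operator $\mathcal B$ is bounded on $L^\infty$ and commutes with derivatives, so $\mathcal Bf_O$ and its first derivatives in $(t,x)$ are $O(\lambda^{-1})$. Therefore
\begin{equation}\label{RObound}
\lvert R_O\rvert+\lvert D_{t,q+1}R_O\rvert=o(1).
\end{equation}

\subsubsection{Bounds on $R_F$, the freezing error}
We split \eqref{RF} as
\[
R_F=\sum_j\chi_j^2(R-R^j)+(1-\Psi)\sum_j\chi_j^2R^j.
\]
The difference $R-R^j$ vanishes at $t_j$, and $D(R-R^j)=DR$. So for $t\in\mathcal T_j$, Hypothesis \ref{Hyp} (b) gives
\[
\lVert(R-R^j)(t)\rVert_{L^1_x}\leq\tau a_{q-1}\delta\lesssim\frac\delta{K_q},\qquad\lVert D(R-R^j)(t)\rVert_{L^1_x}\leq a_{q-1}\delta\lesssim\frac{a\delta}{K_q}.
\]
The function $(1-\Psi)R^j$ is transported, and its $L^1_x$-norm is at most $\delta/K_q$ by \eqref{Psi}. Moreover, $\lvert(\chi_j^2)'\rvert\lesssim a$ and $D_{t,q+1}R_F=DR_F+o(1)$. Hence
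\begin{equation}\label{RFbound}
\lvert R_F\rvert\leq2a^2,\qquad\lVert R_F\rVert_{C_tL^1_x}+a^{-1}\lVert D_{t,q+1}R_F\rVert_{C_tL^1_x}\leq\frac{C\delta}{K_q}+o(1).
\end{equation}

\subsubsection{Bounds on $\mathsf R_L$, the linear error}
The profile \eqref{RL} is a sum of terms with a single index. By Hypothesis \ref{Hyp} (a), \eqref{n}, \eqref{Wbound}, and $\mu\leq a$,
\[
\lvert\mathsf R_L\rvert\lesssim ab\Sigma_1,\qquad\lvert D\mathsf R_L\rvert\lesssim a^2b\Sigma_1,\qquad\lvert\mathcal V\mathsf R_L\rvert\lesssim ab^2\Sigma_2.
\]
The second bound involves $DG$ and $D^2H_I$, and hence $D^2n_I$. All of these are controlled by Hypothesis \ref{Hyp} (a), so no derivative is lost. From \eqref{newD} and \eqref{measure} we deduce
\begin{equation}\label{RLbound}
\lvert\mathsf R_L^\lambda\rvert\lesssim ab,\qquad\lVert\mathsf R_L^\lambda\rVert_{C_tL^1_x}+a^{-1}\lVert D_{t,q+1}\mathsf R_L^\lambda\rVert_{C_tL^1_x}\leq C\delta\Big(\frac ab+\frac{a^2}{b^2}\Big)+o(1).
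\end{equation}

\subsubsection{Bounds on $\mathsf R_X$, the crossing error}
Every term of \eqref{RX} is a product of two layers with distinct indices, carrying two $\theta$-derivatives in total. Applying $\mathcal V$ adds one layer and one $\theta$-derivative. In both cases the powers of $\sigma_m$ in \eqref{Wbound} cancel, and no layer carries more than three $\theta$-derivatives. Therefore
\[
\lvert\mathsf R_X\rvert\lesssim b^2\Sigma_2,\qquad\lvert D\mathsf R_X\rvert\lesssim ab^2\Sigma_2,\qquad\lvert\mathcal V\mathsf R_X\rvert\lesssim b^3\Sigma_2.
\]
By \eqref{newD} and \eqref{measure},
\begin{equation}\label{RXbound}
\lvert\mathsf R_X^\lambda\rvert\lesssim b^2,\qquad\lVert\mathsf R_X^\lambda\rVert_{C_tL^1_x}+a^{-1}\lVert D_{t,q+1}\mathsf R_X^\lambda\rVert_{C_tL^1_x}\leq C\delta\Big(\frac{a^2}{b^2}+\frac ab\Big)+o(1).
\end{equation}

We now insert \eqref{RObound}-\eqref{RXbound} in \eqref{Rnew}. Since $a/b=(\iota K_q)^{-1}\leq1$, there is $C_1=C_1(d,\Lambda)$ such that
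\begin{align*}
&\lVert R_{q+1}\rVert_{C_{t,x}}\leq C_1\iota^2a_{q+1}^2+o(1),\\
&\lVert R_{q+1}\rVert_{C_tL^1_x}+a_q^{-1}\lVert D_{t,q+1}R_{q+1}\rVert_{C_tL^1_x}\leq\frac{C_1\delta_q}{\iota K_q}+o(1).
\end{align*}
We fix $\iota$ so small that $C_1\iota^2\leq\frac12$ and that the bounds $Cb$ and $Cb^2$ in \eqref{sup} are at most $\frac12a_{q+1}$ and $\frac12a_{q+1}^2$. Then we put $C_*\triangleq4C_1/(\iota\epsilon_0)$, and take $K$ large enough for \eqref{Klarge}. By \eqref{parameters}, Hypothesis \ref{Hyp} (b) holds at level $q+1$ for all sufficiently large $\lambda$. This completes the proof of Proposition \ref{Prop step}.\qed

\section{Appendix}
\subsection{Further preliminaries}
Let $\mathbb P$ be the Leray projection onto mean-zero, divergence-free fields.

\begin{lemma}\label{antidiv}
{\rm(Inverse divergence; cf. \cite{DS13,BSV19})} Let
\[
\mathcal Bf\triangleq\nabla\Delta^{-1}\mathbb Pf+(\nabla\Delta^{-1}\mathbb Pf)^T.
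\]
Then $\mathcal Bf$ is symmetric, $\divergence\mathcal Bf=\mathbb Pf$, and $\mathcal B$ is bounded on $L^\infty(\T^d)$.
\end{lemma}

\begin{proof}
The identity follows from $\nabla\cdot\mathbb Pf=0$. The symbol of $\mathcal B$ is homogeneous of degree $-1$ and smooth away from the origin, so its kernel on $\T^d$ is integrable.
\end{proof}

\begin{lemma}\label{geometric}
{\rm(Geometric lemma)} There exist $\epsilon_0\in(0,1)$, disjoint finite sets $\Gamma_0,\Gamma_1\subset\mathbb Z^d\setminus\{0\}$, and smooth unit vector fields $\xi_k(n)\perp n$ on the balls $U_k\triangleq\{n:\lvert n-k\rvert\leq\epsilon_0\}$, $k\in\Gamma_0\cup\Gamma_1$, such that the following holds with
\[
P_k(n)\triangleq\xi_k(n)\otimes\xi_k(n)-\hat n\otimes\hat n.
\]
\begin{enumerate}
\item If $k\neq k'$, $n\in U_k$, and $n'\in U_{k'}$, then $n$ and $n'$ are linearly independent.
\item Let $i\in\{0,1\}$. For $k\in\Gamma_i$ there are numbers $c_k(\mathbf n)>0$ and linear functionals $\ell_k(\mathbf n)$ on the symmetric matrices, depending smoothly on $\mathbf n=(n_k)\in\prod_{k\in\Gamma_i}U_k$, such that
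\begin{equation}\label{geo}
\begin{gathered}
\sum_kc_k=1,\qquad\sum_kc_kP_k(n_k)=0,\qquad\sum_k\ell_k[S]P_k(n_k)=\mathring S,\\
\lvert\ell_k[S]\rvert\leq\tfrac14c_k\quad\text{whenever }\lvert S\rvert\leq\epsilon_0.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the matrices $\xi\otimes\xi-n\otimes n$ with $\xi,n$ orthonormal. By diagonalization they span the space $\mathcal S_0$ of trace-free symmetric matrices. Exchanging $\xi$ and $n$ changes the sign. Taking a basis together with its negative, we obtain finitely many pairs whose matrices $P_l$ have the following property: the map $L:c\mapsto\sum_lc_lP_l$ is onto $\mathcal S_0$, and its kernel contains a vector $c^*$ with positive entries.

This property is stable under small perturbations of the pairs. Indeed, $L^+\triangleq L^*(LL^*)^{-1}$ is a right inverse that depends smoothly on $L$, and $c^*-L^+Lc^*$ lies in the kernel and remains positive. We can therefore choose two perturbed families in which all the vectors $n$ have rational directions and no two of them are parallel. Let $\Gamma_0$ and $\Gamma_1$ consist of integer vectors in these directions.

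For $n$ near $k$, let $\xi_k(n)$ be the normalized projection onto $n^\perp$ of the vector $\xi$ paired with $k$. With $L=L(\mathbf n)$, let $(c_k)$ be $c^*-L^+Lc^*$ divided by the sum of its entries, and let $(\ell_k[S])\triangleq L^+\mathring S$. All the claims hold for small $\epsilon_0$.
\end{proof}

\begin{lemma}\label{profile}
{\rm(Shear layers)} Fix an even function $\zeta\in C_c^\infty((-3,3);[0,1])$ that equals one on $[-2,2]$. For $\sigma\in\mathbb N$ there is a smooth function $\Pi_\sigma(\theta,\phi)$ of $\theta\in\T$ and $\phi\in[\frac1\sigma,\frac12]$ such that
\[
\langle\Pi_\sigma\rangle=0,\qquad\langle(\partial_\theta\Pi_\sigma)^2\rangle=\phi,\qquad\lvert\partial_\theta^l\Pi_\sigma\rvert\leq C\sigma^{l-1}\zeta\Big(\frac\theta{2\phi}\Big)
\]
for $l\leq3$ and $\lvert\theta\rvert\leq\pi$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $f(\theta)\triangleq\sigma^{-1}\zeta(\theta/\phi)\sin(\sigma\theta)$ on $[-\pi,\pi]$, extended periodically. It is odd and supported in $\lvert\theta\rvert\leq3\phi$, where $\zeta(\theta/(2\phi))=1$. Since $\sigma\phi\geq1$, we have $\lvert f^{(l)}\rvert\leq C\sigma^{l-1}$ and
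\[
\int_{-\pi}^\pi(f')^2\,d\theta\geq\int_{-2\phi}^{2\phi}\cos^2(\sigma\theta)\,d\theta\geq2\phi-\frac1{2\sigma}\geq\frac{3\phi}2.
\]
Thus $\Pi_\sigma\triangleq(\phi/\langle(f')^2\rangle)^{\frac12}f$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{Thm 1} assuming Proposition \ref{Prop step}}\label{Sec limit}
(1) We start from Proposition \ref{Prop start}. We fix $\delta_0$ and $\Lambda$, then $C_*$, and then $K$, which we also take so large that
\begin{equation}\label{tausum}
\sum_{q\geq0}\tau_q\leq\sum_{q\geq0}a_q^{-1}<\frac T{12}.
\end{equation}
We apply Proposition \ref{Prop step} repeatedly with $r'=r+q$ and $\epsilon'=2^{-q-1}\epsilon$. Then $u_q$ converges in $C_tB^1_{s,\infty}$ for every $s<\infty$, and the limit $u$ satisfies \eqref{close}.

By \eqref{parameters}, $\delta_q=\delta_0a_0C_*^qK_q/a_{q+1}$. For $p\in[2,3)$, interpolation in \eqref{increment} gives
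\[
\lVert\nabla w_{q+1}\rVert_{C_tL^p_x}^p\lesssim a_{q+1}^{p-2}\delta_q=\delta_0a_0C_*^qK_q\,a_{q+1}^{p-3}.
\]
Since $a_q$ grows factorially, the right side decays faster than any geometric sequence. Hence $u_q\to u$ in $C_tW^{1,p}_x$ for every $p<3$, and $u\in\mathcal X$.

Each $u_q$ satisfies \eqref{weak} with the additional term $-\int_0^t\int R_q:\nabla\varphi\,dx\,ds$ on the right side. As $u_q\to u$ in $C_tH^1_x$ and $R_q\to0$ in $C_tL^1_x$, the limit is a weak solution. Finally, $g_q\to0$ uniformly, so $\mathcal E(u)=e$.

(2) We run the two iterations simultaneously with the same $\delta_0$, $\Lambda$, $C_*$, and $K$. At each step we use the same $N$, $\psi_m^0$, and $\sigma_m$, and a value of $\lambda$ that is large enough for both. Suppose that the two pairs $(u_q,R_q)$ agree on $[0,s_q]$, where $s_q\leq\frac T2$. The construction at time $t$ uses only $e$ near $t$ and the restriction of $(u_q,R_q)$ to $[0,t+\tau_q]$; recall that $\mathcal B$ acts only in space. So the two pairs $(u_{q+1},R_{q+1})$ agree on $[0,s_q-\tau_q]$. Starting from $s_0=\frac T2$, the claim follows from \eqref{tausum}.

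(3) We drop Hypothesis \ref{Hyp} (c), and take $\Lambda\triangleq4$ and $\delta_0\triangleq1+M$. In the proof of Proposition \ref{Prop step} we set $\omega\equiv1$, and we discard the indices $(j,k)$ for which $R_q(t_j)\equiv0$. Hypothesis \ref{Hyp} (c) was used only to establish the bounds in \eqref{omega}, which are now trivial. The first identity in \eqref{means} remains true, because $R^j=0$ for the discarded indices. Hence Hypothesis \ref{Hyp} (a)-(b) and \eqref{increment} propagate as before.

In addition, $w_{q+1}$ and $R_{q+1}$ now vanish at all times whose distance from the time support of $R_q$ exceeds $\tau_q$. The time support of $R_0$ lies in $[\frac T3,\frac{2T}3]$. By \eqref{tausum}, the limit equals $\bar u$ for $t\notin[\frac T4,\frac{3T}4]$. The convergence and \eqref{close} follow as in (1).\qed

\end{document}
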